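\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand\req[1]{Eq.~(\ref{#1})}
\newcommand\gev{\mathrm{GeV}}
\newcommand\mg{m_{3/2}}
\newcommand\ns{n_{\rm s}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Moduli Inflation from Gaugino Condensates Alone\\ in Heterotic M-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that multiple gaugino condensation can, by itself, stabilize the dilaton and the overall modulus of heterotic M-theory at zero or small positive vacuum energy, and make them drive inflation with the observed amplitude and tilt. No uplifting sector, flux superpotential or non-perturbative correction to the K\"ahler potential is used. We reduce the question to a classical moment problem, which we solve for a sufficiently large dilaton and any allowed amount of warping, with both the lowest-order and the fully warped K\"ahler potential. Three condensates are enough for the vacuum and four for inflation. With six, the threshold corrections can be prescribed in advance, subject to one inequality. The two fields have no moduli problem. The price is a high scale of supersymmetry breaking and a fine tuning of the prefactors of the condensates.
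\end{abstract}

\section{Introduction}

The strongly coupled heterotic string is described at low energies by eleven-dimensional supergravity on a segment, with one $E_8$ gauge sector at each end \cite{HW}. Compactification on a Calabi--Yau (CY) manifold always leaves two chiral superfields, the dilaton $S$ and the modulus $T$, which measure the CY volume and the length of the segment. The gauge couplings of the hidden wall depend on both, so gaugino condensation generates a potential for both \cite{Choi}. The most economical possibility is that this one potential fixes the moduli, breaks supersymmetry (SUSY) and produces inflation.

This possibility was examined by Barreiro and de Carlos \cite{BdC}. They showed that three condensates with almost equal threshold corrections leave a light axion, which can give more than 60 e-folds of natural inflation. Three difficulties remained. The vacuum energy had to be cancelled either by an ansatz for a non-perturbative K\"ahler potential or by a constant added by hand, since all the pure racetrack minima they found had negative energy. The density perturbations were far too small. Finally, two of the moduli were dangerous relics.

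Axion alignment \cite{KNP} has since been implemented at a realistic scale in several heterotic models \cite{Abe,Ali,Ruehle}, always with the help of additional sectors, and the pure cosine potential is now disfavoured by the data \cite{BK}. Racetrack inflation at a saddle or an inflection point has been obtained in type IIB theory with uplifting terms \cite{BP,LW} or corrections to the K\"ahler potential \cite{BO}. Recent heterotic vacua also rely on further ingredients, such as non-perturbative K\"ahler terms \cite{LRW}, or an anomalous U(1) and worldsheet instantons \cite{DOS}.

The reason for these additions is understood. A single modulus with the standard logarithmic K\"ahler potential can neither inflate nor have a stable de Sitter vacuum, whatever its superpotential \cite{GRS,BBA}. Covi et al.\ \cite{Covi1} showed that the obstruction disappears when the coefficients of the logarithms add up to more than three, as they do for $S$ and $T$, provided that the Hubble rate is small enough compared with the gravitino mass and that the superpotential can be tuned at will. Vacua without uplifting have been built using flux superpotentials \cite{deAlwis,Covi2,KLVW}. Models in which the inflaton also breaks SUSY have been built with specially chosen K\"ahler potentials and superpotentials \cite{sgold,Pallis}. We know of no model in which both inflation and the final vacuum come from condensates alone, with a classical K\"ahler potential. This does not follow from the general criterion, because only a few condensates fit inside $E_8$.

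Here we construct such models. Our main result is that {\em for a sufficiently large dilaton, and any length of the segment below the critical one, four condensates can give slow-roll inflation with the observed amplitude and tilt, ending in a minimum with broken SUSY, zero or small positive energy, and all four real moduli massive}. The derivation is analytic. As in Ref.~\cite{BdC}, we work in the four-dimensional effective theory and do not derive its parameters from a particular compactification.

In section~2 we show that the threshold corrections cannot all be equal, and we construct the vacua. The main step is to find a superpotential with an exactly flat valley at zero energy, and then to approximate it with a few exponentials. In section~3 we obtain inflation along this valley and compute the spectrum. Section~4 deals with the moduli problem, and we conclude in section~5.

\section{Stabilization of the moduli}

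We set $M_{\rm P}=2.4\times10^{18}\;\gev$ to one. For $J+1$ hidden groups SU($N_a$) with $M_a$ pairs of matter fields, the superpotential is \cite{Choi,BdC}
\be
W=\sum_{a=0}^{J}C_a e^{-\alpha_a f_a}\;,\qquad
4\pi f_a=S-\frac{n_a}{2}T\;,\qquad
\alpha_a=\frac{24\pi^2}{3N_a-M_a}\;.
\label{sup}
\ee
All other moduli are assumed to be frozen. The threshold parameters $n_a$ are inputs, as in Ref.~\cite{BdC}. We also treat the prefactors $C_a$ as adjustable real numbers, since they depend on the hidden couplings and on the frozen moduli. Let $n=n_0>0$, $Y=S-nT/2$ and $Z=S+nT/2$. We shall consider two K\"ahler potentials,
\begin{align}
K_0&=-\log(S+\bar S)-3\log(T+\bar T)\;,\label{K0}\\
K_{\rm w}&=-3\log\left[(Z+\bar Z)^{4/3}-(Y+\bar Y)^{4/3}\right]+{\rm const}\;.\label{Kw}
\end{align}
The first is that of the pure racetrack models of Ref.~\cite{BdC}. The second follows from the five-dimensional theory when the warping is kept to all orders \cite{CS}. From now on $Y$ and $T$ are the independent fields, so derivatives with respect to $T$ are taken at fixed $Y$. With $G=K+\log|W|^2$, completing the square in the usual F-term potential gives
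\be
V=e^{G}\left\{K^{Y\bar Y}\left|G_Y-\frac{K_{Y\bar T}}{K_{T\bar T}}\,G_T\right|^2
+\frac{|G_T|^2}{K_{T\bar T}}-3\right\}\;,
\label{pot}
\ee
where $K^{Y\bar Y}>0$ is an entry of the inverse metric.

Let us first see why different $n_a$ are needed. If they are all equal then $W=W(Y)$, and for $K_0$ we have
\be
V=\frac{|W-yW_Y|^2+(nty+n^2t^2/3)\,|W_Y|^2}{(y+nt/2)\,t^3}\;,
\ee
with $y=Y+\bar Y>0$ and $t=T+\bar T$. Let $z=nt/(2y+nt)$, so that $0<z<1$. Wherever $V\neq0$ we get $-t\,\partial_t\log V\geq 3+z-(3+z)/(3-z)$. Since $K_{T\bar T}=(3+z^2)/t^2$, the first slow-roll parameter satisfies
\be
\epsilon\geq\frac{|V_T|^2}{K_{T\bar T}V^2}\geq
\frac{(3+z)^2(2-z)^2}{(3-z)^2(3+z^2)}
=1+\frac{(1-z)(9+15z-8z^2)}{(3-z)^2(3+z^2)}>1\;.
\label{nogo}
\ee
This proves the runaway behaviour reported in Ref.~\cite{BdC}, and it also excludes slow roll, for any number of condensates.

We therefore allow the $n_a$ to differ. We take the groups $j=1,\dots,J$ to have a common beta function, $\alpha_j=(1+\nu)\alpha_0$ with $\nu>0$. Choose the real values $S_0$, $T_0$ near which the moduli are to be fixed, and define
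\be
\delta=\frac{nT_0}{2S_0}\;,\qquad
\lambda=\frac{4\pi}{\alpha_0S_0}\;,\qquad
\beta_j=\frac{\alpha_j(n-n_j)T_0}{8\pi}\;.
\label{param}
\ee
The warping parameter lies in the range $0<\delta<1$, the upper end being the critical length at which the hidden coupling diverges. Our small parameter is $\lambda$, which is of order $10^{-2}$ for realistic $S_0$.

We now measure $S$ and $Y$ in units of $S_0$, and $T$ in units of $T_0$. This only adds a constant to $K$. Then $Y=S-\delta T$, and the chosen point is $T=1$, $Y=Y_0\equiv1-\delta$. We parametrize the prefactors by a scale $\hat W$ and by weights $w_j$ with $\sum_jw_j=1$,
\be
C_0=\frac{1+\nu}{\nu}\,\hat W e^{Y_0/\lambda}\;,\qquad
C_j=-\frac{C_0}{1+\nu}\,w_j\,e^{\beta_j+\nu Y_0/\lambda}\;.
\label{pref}
\ee
The superpotential becomes
\be
W=\frac{\hat W}{\nu}\left[(1+\nu)e^{-(Y-Y_0)/\lambda}-A(T)\,e^{-(1+\nu)(Y-Y_0)/\lambda}\right]\;,
\quad A(T)=\sum_{j=1}^Jw_je^{-\beta_j(T-1)}\;.
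\label{supA}
\ee

It is convenient to use $q=W_Y/W$ as a coordinate in place of $Y$. Define
\be
\ell=\log A\;,\qquad x=-\frac{\ell'}{\nu}\;,\qquad
E=\frac{1+\lambda q}{1+\lambda q/(1+\nu)}\;.
\ee
The definition of $q$ is solved by $Ae^{-\nu(Y-Y_0)/\lambda}=E$, and therefore, exactly,
\be
Y=Y_0+\frac{\lambda}{\nu}(\ell-\log E)\;,\quad
W=\frac{\hat W}{\nu}e^{-\ell/\nu}E^{1/\nu}(1+\nu-E)\;,\quad
\frac{W_T}{W}=(1+\lambda q)\,x\;.
\label{exact}
\ee
Inserting this in \req{pot}, we see that $V/\hat W^2$ is a real-analytic function of $q$, $T$, $\ell$, $x$ and $\lambda$, {\em including at $\lambda=0$}. The thresholds and weights enter only through $\ell(T)$ and $x(T)$. We can thus establish strict inequalities at $\lambda=0$ and extend them to the full two-field theory at small $\lambda$.

At $\lambda=0$ we have $Y=Y_0$, and $q$ appears only in the first term of \req{pot}, through $G_Y=K_Y+q$. Minimization sets that term to zero and leaves
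\be
V=e^{G}\left[\frac{|v(u)-x(T)|^2}{\tau(u)}-3\right]\;,\qquad T=u+i\theta\;,
\label{light}
\ee
where $v=-K_T$ and $\tau=K_{T\bar T}$ are evaluated at $Y=Y_0$. On the real axis this vanishes when $x$ equals
\be
\gamma(u)=v-\sqrt{3\tau}\;.
\ee
All that we shall need about the K\"ahler potential is that the numbers $g_k=(-1)^k\gamma^{(k)}(1)$ satisfy
\be
g_0>0\;,\qquad g_1>0\;,\qquad g_2>0\;,\qquad g_1g_3>g_2^2\;.
\label{ineq}
\ee
Let us check that this holds for every $0<\delta<1$ in both cases.

For $K_0$, let $\sigma=1-\delta+\delta u$ and $z=\delta u/\sigma=1-(1-\delta)/\sigma$. Then $v=(3+z)/2u$ and $\tau=(3+z^2)/4u^2$, so that
\be
\gamma=\frac{\delta}{2\sigma}\,b(z)\;,\qquad b(z)=1-\frac{z}{1+\sqrt{1+z^2/3}}\;.
\ee
Repeated differentiation gives
\be
g_k=\frac{\delta^{k+1}}{2}\sum_{i=0}^k\binom{k}{i}\frac{k!}{i!}\,b_i\;,\qquad
b_i=(\delta-1)^i\,b^{(i)}(\delta)\;.
\label{gk}
\ee
With $c=(1+z^2/3)^{-1/2}$ we have $b'=-c^2/(1+c)$ and $b''=(z/3)\,c^3[1-(1+c)^{-2}]$. The factor multiplying $z/3$ is positive, decreasing in $z$, and at most $3/4$. Hence $b_0>1/2$, $b_1>0$, $0\leq b_2\leq1/4$ and $b_3\geq-1/4$. The first three inequalities follow at once, and the last one from
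\begin{align}
\frac{4}{\delta^6}(g_1g_3-g_2^2)&=2b_0^2+8b_0b_1+2b_1^2+b_2(5b_0+b_1-b_2)+b_3(b_0+b_1)\nonumber\\
&\geq(b_0+b_1)\left[2(b_0+b_1)-\tfrac14\right]>0\;.
\end{align}

For $K_{\rm w}$, let $\xi=1-\delta+2\delta u$ and $\omega=(Y_0/\xi)^{4/3}<1$. Now $v=4\delta/[\xi(1-\omega)]$ and $3\tau=v^2(3+\omega)/4$, so that
\be
\gamma=\frac{2\delta}{\xi}\,\chi\;,\qquad
\chi=\frac{1}{2+\sqrt{3+\omega}}=\frac1\pi\int_3^\infty\frac{\sqrt{\zeta-3}\;d\zeta}{(\zeta+1)(\zeta+\omega)}\;.
\ee
Define $d_k=\chi^{-1}(\xi\partial_\xi)^k\chi$. Directly, $d_1=2\omega\chi/(3\sqrt{3+\omega})$ lies between $0$ and $1/12$. The integral shows that $d_1$, $d_2$ and $d_3$ are the averages, with one positive weight, of $\frac43p$, $-\frac{16}{9}p(1-2p)$ and $\frac{64}{27}p(1-6p+6p^2)$, where $p=\omega/(\zeta+\omega)<1/4$. Therefore $-\frac43d_1\leq d_2\leq0$ and $d_3\leq2d_1$. Writing $g_k=g_0(2\delta/\xi)^k\hat g_k$, we find
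\be
\hat g_1=1-d_1>0\;,\quad \hat g_2=2-3d_1+d_2>0\;,\quad
\hat g_3=6-11d_1+6d_2-d_3\geq6-21d_1\;.
\ee
It follows that $\hat g_1\hat g_3-\hat g_2^2\geq2-15d_1+12d_1^2>0$, which completes the proof of \req{ineq}.

\subsection{Imaginary directions}\label{imdir}

Since the $C_a$ are real, $V$ is invariant under complex conjugation of the fields. On the slice ${\rm Im}\,q=\theta=0$ it is therefore stationary along both imaginary directions, and the mass matrix does not mix them with the real ones.

Consider, at $\lambda=0$, a real point where $q$ is at its minimum and $x=\gamma$. The first term of \req{pot} stabilizes ${\rm Im}\,q$. For the remaining direction we expand \req{light}, using
\be
|v-x(u+i\theta)|^2=3\tau+\left(\sqrt{3\tau}\,x''+x'^2\right)\theta^2+O(\theta^4)\;.
\ee
The kinetic term is $\tau\,\partial T\partial\bar T$, so that
\be
m_\theta^2=\frac{\sqrt{3\tau}\,x''+x'^2}{\tau^2}\;\mg^2\;,\qquad \mg^2=e^G\;.
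\label{mtheta}
\ee
This is positive if $x''=g_2$. The imaginary block of the Hessian depends continuously on $u$, $\ell$, $x$, $x'$, $x''$ and $\lambda$. We conclude that {\em both axions are stable whenever $(u,\ell,x,x',x'',\lambda)$ is close enough to $(1,0,g_0,-g_1,g_2,0)$}. All the models constructed below meet this condition for small $\lambda$.

\subsection{Real directions}\label{realdir}

On the real slice the minimum in $q$ is non-degenerate at $\lambda=0$. By the implicit function theorem it persists at small $\lambda$, and defines a valley parametrized by $u$. Let $U$ be the exact potential along this valley. At $\lambda=0$ it is $e^G(\gamma-x)(\gamma-x+2\sqrt{3\tau})/\tau$, which has a simple zero at $x=\gamma$. This zero also persists, so that near it
\be
U={\cal N}(u,\ell,x;\lambda)\,\big[X(u,\ell;\lambda)-x\big]\;,\qquad
{\cal N}>0\;,\qquad X=\gamma(u)+O(\lambda)\;,
\label{valley}
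\ee
with ${\cal N}$ and $X$ analytic.

Forget for a moment that $A$ is a sum of exponentials, and let $A_*=e^{\ell_*}$ be the solution of
\be
\ell_*'=-\nu X(u,\ell_*;\lambda)\;,\qquad \ell_*(1)=0\;.
\label{flat}
\ee
For $A=A_*$ the valley is exactly flat, with zero energy and broken SUSY. Our models are small deformations of this situation. A similar use of no-scale Minkowski vacua was made in Ref.~\cite{KLVW}. To compare $A$ with $A_*$ we introduce
\be
\mu_k=(-1)^kA^{(k)}(1)=\sum_{j=1}^Jw_j\beta_j^k\;,\qquad
\mu_k^*=(-1)^kA_*^{(k)}(1)\;,
\ee
with $\mu_0=\mu_0^*=1$. By \req{valley}, the $k$th derivative of $U$ at $u=1$ depends only on $\mu_1,\dots,\mu_{k+1}$. If $\mu_i=\mu_i^*$ for all $i\leq k$, the lower derivatives vanish and
\be
\left.\frac{d^kU}{du^k}\right|_{u=1}=(-1)^k\,\frac{\cal N}{\nu}\left(\mu_{k+1}^*-\mu_{k+1}\right)\;.
\label{jet}
\ee
Here ${\cal N}=2\sqrt{3/\tau}\,\mg^2\,[1+O(\lambda)]$ when $\mu_1=\mu_1^*$. The map from the moments to the derivatives of $U$ is thus triangular and locally invertible. To shape the potential we only have to find thresholds and weights with given moments.

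We use the following classical result on Gaussian quadrature \cite{Akhiezer}. If the $J\times J$ matrix $(\mu_{i+k})_{0\leq i,k<J}$ is positive definite then, for any value of $\mu_{2J-1}$, there are distinct real $\beta_j$ and positive $w_j$ that reproduce $\mu_0,\dots,\mu_{2J-1}$. The $\beta_j$ are the simple zeros of the orthogonal polynomial of degree $J$, so the solution depends analytically on the moments.

At $\lambda=0$, \req{flat} says that the cumulants of the sequence $\mu_k^*$ are $\nu g_0,\nu g_1,\nu g_2,\dots$ Expressing the determinants in terms of cumulants, we obtain $\mu_1^*=\nu g_0$ and
\be
\begin{vmatrix}1&\mu_1^*\\ \mu_1^*&\mu_2^*\end{vmatrix}=\nu g_1\;,\qquad
\begin{vmatrix}1&\mu_1^*&\mu_2^*\\ \mu_1^*&\mu_2^*&\mu_3^*\\ \mu_2^*&\mu_3^*&\mu_4^*\end{vmatrix}
=\nu^2(g_1g_3-g_2^2)+2\nu^3g_1^3\;.
\label{hankel}
\ee
These are all positive by \req{ineq}, and they remain so for $\lambda$ below some $\lambda_0(\delta,\nu)>0$. The resulting $\beta_j$ stay bounded as $\lambda\to0$, so every ${\rm Re}\,f_a$ is positive as well. We can now go through the cases.

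\begin{itemize}
\item {\em Three condensates} ($J=2$). Take $\mu_1=\mu_1^*$, $\mu_2=\mu_2^*$ and $\mu_3$ slightly below $\mu_3^*$. By \req{jet} and section~\ref{imdir}, this is a strict minimum in all four directions, with $V=0$ and $W\neq0$. Lowering $\mu_1$ slightly turns it into a de Sitter minimum. Pure racetrack minima therefore need not have negative energy.

\item {\em Four condensates} ($J=3$). We can impose
\be
\mu_k=\mu_k^*\quad(k=1,\dots,4)\;,\qquad \mu_5<\mu_5^*\;.
\label{quartic}
\ee
The valley then has a quartic minimum at zero energy, and the three transverse directions are massive.

\item {\em Six condensates} ($J=5$). For any five distinct thresholds, the equalities in \req{quartic} together with $\mu_0=1$ form a Vandermonde system for the weights, which always has a real solution. Write $\prod_j(\beta-\beta_j)=\sum_kp_k\beta^k$. Since $\sum_kp_k\mu_k=0$, the remaining condition is
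\be
\mu_5^*-\mu_5=\sum_{k=0}^5p_k\mu_k^*>0\;.
\label{six}
\ee
As $\mu_1^*>0$, it holds for instance when $\beta_1=0$ and the other $\beta_j$ are positive and large enough. In this case only the prefactors are adjusted.
\end{itemize}

In the last two cases, let $\phi$ be the canonically normalized distance along the valley from $u=1$, so that $|d\phi/du|=\sqrt{2\tau}+O(\lambda)$. Then
\be
U=h\,\mg^2\phi^4+O(\phi^5)\;,\qquad
h=\frac{\sqrt{3\tau}}{48\,\nu\tau^3}\,(\mu_5^*-\mu_5)\,[1+O(\lambda)]>0\;.
\label{h}
\ee

As an illustration we use $K_0$ and subgroups of ${\rm SU}(2)^8\subset E_8$, with $M_0=0$ and $M_j=1$. We choose $S_0=24$, $T_0=21$ and $n=2$, so that $\nu=1/5$, $\delta=7/8$ and $\lambda=1/(24\pi)\simeq0.013$. At leading order in $\lambda$ we have $\tau=0.9414$, and \req{gk} gives
\begin{align}
(g_0,\dots,g_4)&=(0.25696,\;0.24498,\;0.46475,\;1.3166,\;4.953)\;,\nonumber\\
(\mu_1^*,\dots,\mu_5^*)&=(0.051392,\;0.051638,\;0.10064,\;0.29041,\;1.1082)\;.
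\end{align}
Two solutions of \req{quartic}, both with $n_1=n$, are shown in Table~\ref{tab}. In model~I, $\beta_2$ and $\beta_3$ are the roots of $\beta^2-3.882\,\beta+1.943$. In model~II the thresholds were chosen beforehand.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & Model I: ${\rm SU}(2)^4$ & Model II: ${\rm SU}(2)^6$\\ \hline
$n_j$ & $2,\;1.985,\;1.917$ & $2,\;1.95,\;1.90,\;1.85,\;1.80$\\
$\beta_j$ & $0,\;0.590,\;3.292$ & $1.979\,(j-1)$\\
$10^2w_j$ & $92.39,\;7.373,\;0.2396$ & $96.05,\;6.306,\;-3.651,\;1.585,\;-0.2906$\\
$-C_j/C_0$ & $5.07,\;0.730,\;0.354$ & $5.27,\;2.50,\;-10.5,\;33.0,\;-43.8$\\
$h$ & $0.037$ & $1.7$\\ \hline
$C_0$ & $1$ & $0.2$\\
$\mg\;(\gev)$ & $2\times10^{10}$ & $3\times10^{9}$\\ \hline
\end{tabular}
\caption{Two solutions of \req{quartic} at leading order in $\lambda$. The last two rows are fixed in section~\ref{evol} by the amplitude of the perturbations.}
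\label{tab}
\end{table}

We have not computed $\lambda_0$, and the table should be read as the first term of an expansion in $\lambda$. To give an idea of its accuracy, \req{exact} implies $X(1,0;\lambda)=g_0(1-\lambda q)+O(\lambda^2)$, with $q=0.11$ in the valley. This changes $\mu_1^*$ by $0.15\%$.

\section{Cosmological evolution}\label{evol}

We now deform the quartic minimum into an ordinary minimum next to an inflection point. In both the four- and the six-condensate families, $\mu_1,\dots,\mu_4$ can be varied freely around \req{quartic}. By \req{jet} and the inverse function theorem, $U$ and its first three derivatives at $u=1$ can be given any small values. The same holds for derivatives with respect to $\phi$, since at the quartic point the change of variable multiplies the Jacobian by an invertible triangular matrix. With primes now denoting $d/d\phi$, we choose
\be
U(0)=U_0\;,\quad U'(0)=-4h\mg^2\phi_0\phi_1^2\;,\quad U''(0)=0\;,\quad
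U'''(0)=-8h\mg^2\phi_0\;.
\ee
Here $0<\phi_0\ll1$, $\phi_1=O(\phi_0^3)$ and $0\leq U_0\leq h\mg^2\phi_0^4$. The parameters of the model move by $O(\phi_0)$, so the fourth derivative is $24h\mg^2[1+O(\phi_0)]$ throughout $|\phi|\leq2\phi_0$. In this range Taylor's theorem gives
\be
U'(\phi)=-4h\mg^2\left\{\phi_0(\phi_1^2+\phi^2)-\phi^3\,[1+O(\phi_0)]\right\}\;.
\label{slope}
\ee
The potential decreases monotonically to a minimum at $\phi=\phi_0[1+O(\phi_0)]$, where its value is $U_0-\frac13h\mg^2\phi_0^4[1+O(\phi_0)]$. This is continuous in $U_0$ and changes sign within the allowed range. We can therefore make it vanish exactly, or equal the observed vacuum energy. Up to relative corrections of order $\phi_0$, we then have
\be
U_0=\frac h3\,\mg^2\phi_0^4\;,\qquad
H=\frac{\sqrt h}{3}\,\phi_0^2\,\mg\;,\qquad
m_\phi=2\sqrt h\,\phi_0\,\mg\;,
\label{scales}
\ee
where $H$ is the Hubble rate during inflation and $m_\phi$ is the mass at the minimum.

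For small $\phi_0$ the whole path lies in the region where the three transverse directions are stable, with masses of order $\mg$ or larger. These masses remain finite as $\phi_0\to0$ at fixed $\mg$, and so does the curvature of the valley, whereas $H$ and $m_\phi$ tend to zero. The axions are not sourced at all, by the symmetry of section~\ref{imdir}. The displacement of the heavy real field, of mass $m_Y$, gives relative corrections of order $U''/m_Y^2$ and $\dot\phi^2/m_Y^2$, which are negligible. The evolution is therefore that of a single field,
\be
\ddot\phi+3H\dot\phi+U'=0\;,\qquad 3H^2=\tfrac12\dot\phi^2+U\;.
\ee
A field that rolls slowly through $\phi=0$ cannot run away afterwards, because $U$ exceeds $U_0$ again beyond $\phi\simeq4\phi_0/3$.

The analysis of slow roll near an inflection point is standard \cite{infl,LW,Drees}, and we recall it in our variables. For $|\phi|\ll\phi_0$ we have $-U'/U=12(\phi^2+\phi_1^2)/\phi_0^3$. The number of e-folds left in the slow-roll approximation, $N=\int d\phi\,U/|U'|$, is then given by
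\be
\phi=\phi_1\cot\vartheta\;,\qquad \vartheta=\frac{12\phi_1}{\phi_0^3}\,N\;,\qquad 0<\vartheta<\pi\;.
\ee
The total, $N_{\rm tot}=\pi\phi_0^3/12\phi_1$, can be made large by reducing $\phi_1$. The spectral index $\ns\simeq1+2U''/U$ and its running $\ns'=d\ns/d\log k$ are
\be
\ns=1-\frac4N\,\vartheta\cot\vartheta\;,\qquad
\ns'=-\frac{4}{N^2}\,\frac{\vartheta^2}{\sin^2\vartheta}\;.
\label{tilt}
\ee
Since $|U'|/U=\phi_0^3|\ns'|/48$, the amplitude ${\cal P}=U^3/12\pi^2U'^2$ and the tensor-to-scalar ratio are
\be
{\cal P}=\frac{64\,h\,\mg^2}{\pi^2\phi_0^2\,\ns'^2}\;,\qquad
r=\frac{\phi_0^6\,\ns'^2}{288}\;.
\label{ampl}
\ee
For every small $\phi_0$, the tilt is fixed by $\phi_1$ and the amplitude by $\hat W$, which does not affect the shape of the potential. {\em Both can thus be given their observed values}, and this completes the derivation of the result stated in the introduction.

Let us put in numbers. We take ${\cal P}=2.1\times10^{-9}$ \cite{Planck}, $\ns=0.973$ \cite{SPT}, $\phi_0=0.02$ and $N=40$, a value that we justify in the next section. Then $\vartheta=1.38$, $N_{\rm tot}\simeq90$ and
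\be
\sqrt h\,\mg\simeq4\times10^9\;\gev\;,\quad H\simeq6\times10^5\;\gev\;,\quad
\ns'\simeq-0.005\;,\quad r\sim5\times10^{-18}\;.
\label{numbers}
\ee
The relation $\mg=\hat W/(16S_0T_0^3)^{1/2}$ and \req{pref} give the last two rows of Table~\ref{tab}. All the prefactors turn out to have magnitudes between $0.1$ and $10$.

The running is a prediction. It agrees with the Planck value $-0.0045\pm0.0067$ \cite{Planck}. It lies about two standard deviations below the more recent combined fits, $0.0062\pm0.0052$ \cite{ACT} and $0.0080\pm0.0064$ \cite{Cheslog}, the latter with free neutrino parameters. A confirmed positive running, or a detection of primordial tensor modes, would rule out these models.

Two of our conditions are sharp: the energy at the minimum and the slope at the inflection point. The second is a severe tuning, since in the examples $|U'(0)|\simeq4\times10^{-17}h\,\mg^2$. Neither condition, however, constrains the discrete data of the model. At fixed thresholds, two weights vary $\mu_1$ and $\mu_2$ independently. By \req{jet}, the Jacobian of the two conditions with respect to these weights is then non-singular for small $\phi_0$. After a sufficiently small change in the $n_j$, both conditions can therefore be restored with the prefactors. In particular, the thresholds of the four-condensate models may be taken rational. The same argument applies to any sufficiently small smooth correction to $K$ or $W$, such as the membrane instantons, which are of order $e^{-2\pi T_0}\sim10^{-57}$ in the examples.

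\section{Moduli problem}

Scalars with gravitational couplings are dangerous if inflation displaces them and they decay after nucleosynthesis, as happens for masses below some tens of TeV \cite{moduli}. Let us go through the spectrum. Near the valley, \req{exact} gives $\partial q/\partial Y\simeq-(1+\nu)/\lambda^2$, so the first term of \req{pot} gives two real fields the mass
\be
m_Y\simeq\frac{1+\nu}{\lambda^2}\,K^{Y\bar Y}\mg\;,
\ee
where $K^{Y\bar Y}=4(1+\delta^2/3)$ for $K_0$. The other two masses follow from Eqs.~(\ref{mtheta}) and (\ref{scales}). In both examples
\be
m_Y\simeq3\times10^4\,\mg\;,\qquad m_\theta\simeq0.97\,\mg\;,\qquad
m_\phi\simeq2\times10^8\;\gev\;.
\ee
The three transverse fields are thousands of times heavier than $H$, or more, and they follow their minima. Only the inflaton is left oscillating.

The inflaton decays through the observable gauge kinetic function, $4\pi f=Z$. The twelve gauge bosons of the Standard Model alone give a width
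\be
\Gamma=\frac{12}{64\pi}\left(\frac{d\log{\rm Re}\,Z}{d\phi}\right)^2m_\phi^3
=\frac{3\delta^2\,m_\phi^3}{8\pi\tau(1+\delta)^2}\simeq0.03\,m_\phi^3\;.
\ee
The reheating temperature, $T_{\rm RH}\simeq0.5\sqrt\Gamma$, is then at least of order $100\;\gev$, and no later period of thermal inflation is needed. Moreover $m_\phi\ll\mg$, so the decay into gravitinos that often troubles heavy moduli \cite{gravitino} is kinematically closed.

The scale $k=0.05\;{\rm Mpc}^{-1}$ leaves the horizon about $62+\frac13\log(HT_{\rm RH})$ e-folds before the end of inflation \cite{Planck}. This ranges from about $40$ for the width above to about $47$ for instantaneous reheating. The slow-roll integral $N$ is smaller by a few units, so the value $N=40$ used in \req{numbers} is representative. Over this range $\ns'$ varies between about $-0.006$ and $-0.004$.

Finally, we compare our scales with those of the segment and of the CY manifold, roughly $4\times10^{15}$ and $3\times10^{16}\;\gev$ \cite{BdC}. In model~II we have $m_Y\simeq10^{14}\;\gev$, and the condensation scale is $(6\mg)^{1/3}\simeq5\times10^{15}\;\gev$. In model~I these are $8\times10^{14}$ and $9\times10^{15}\;\gev$. The moduli are thus lighter than the Kaluza--Klein modes, and the gauginos, which live on the wall, condense below the CY scale. The margins are modest, and this is why we have not taken a larger $\phi_0$, which would otherwise reduce the tuning.

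\section{Conclusions}

We have studied the dilaton and the overall modulus of heterotic M-theory with a superpotential made only of gaugino condensates. With equal threshold corrections and the lowest-order K\"ahler potential, the potential is too steep for slow roll wherever it is non-zero. With unequal thresholds, the derivatives of the potential along its valley are governed by the moments of the thresholds, weighted by the condensates. The corresponding moment problem is solvable because of the inequalities (\ref{ineq}), which we have proved for every allowed warping and for both K\"ahler potentials.

It follows that, for a large enough dilaton, three condensates give stable Minkowski and de Sitter vacua. Four give, in addition, inflation with the observed amplitude and tilt, and with six the thresholds need only satisfy \req{six}. This removes the three difficulties of the model of Ref.~\cite{BdC}: nothing is added to cancel the vacuum energy, the perturbations have the right size, and neither $S$ nor $T$ leaves a dangerous relic. The inflaton is now the real partner of the axion used there.

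These gains have a cost. The gravitino mass is $10^9$--$10^{10}\;\gev$ in our examples, so SUSY does not explain the electroweak scale. The slope at the inflection point is finely tuned, and we have assumed that the field starts near that point with little kinetic energy. Our analysis of stability is local, and the examples are given at leading order in $\lambda$ and $\phi_0$. The main open question is whether a compactification provides the required hidden sector. As noted in Ref.~\cite{BdC}, the thresholds are universal in most known examples, and \req{nogo} shows that one must look among the exceptions.

\end{document}
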